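\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}

\newcommand{\ox}{\otimes}
\newcommand{\x}{\times}
\newcommand{\sm}{\setminus}
\newcommand{\s}{\sigma}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Xt}{\widetilde{X}_F}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\ovl}{\overline}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
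\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title[The number of reference forms]{The number of reference forms for signatures of hermitian forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The signatures of hermitian forms over an algebra with involution are normalized by means of finitely many forms of dimension one, whose existence Astier and Unger proved by compactness. We show that $O(n^2\log^4 2n)$ such forms suffice over any field, where $n$ is the $2$-part of the Schur index, and that the exponent $2$ cannot be lowered. For crossed products, and more generally for division algebras with a maximal subfield that is a tower of quadratic extensions, we obtain the optimal bound for each type of involution.
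\end{abstract}

\maketitle

\section{Introduction}

This paper is about the amount of data needed to define signatures of hermitian forms over a central simple algebra with involution $(A,\s)$. At each ordering of the base field, Morita theory determines the signature only up to sign. Astier and Unger fix this sign with the help of the following result \cite[Theorem~6.4]{AU1}: there are finitely many forms $\qf{a_1}_\s,\ldots,\qf{a_s}_\s$ such that at every non-nil ordering at least one of them has nonzero signature. Let $s(A,\s)$ be the least possible value of $s$.

They later showed that these forms can be replaced by a single \emph{reference form} of larger dimension \cite[Proposition~3.2]{AU2}, that its signature can be taken to be a constant power of $2$ \cite[\S4]{AU3}, and that these results extend to Azumaya algebras \cite{AU4,AU5}. These statements do not bound the number of forms, the dimension or the power of $2$, and we know of no earlier bound on $s(A,\s)$ in terms of the degree or the index of $A$.

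Let $n$ be the largest power of $2$ that divides the Schur index of $A$, and put
\begin{equation}\label{eq:N}
N:=\begin{cases}
n(n+1)/2 & \text{if $\s$ is orthogonal,}\\
n(n-1)/2 & \text{if $\s$ is symplectic,}\\
n^2 & \text{if $\s$ is unitary.}
\end{cases}
\end{equation}
In Section~\ref{sec:general} we prove that there is an absolute constant $c$ such that
\[ s(A,\s)\le c\,n^2(\log 2n)^4 \]
for every algebra with involution over every formally real field. In Section~\ref{sec:tower} we prove
\[ s(A,\s)\le N \]
when the $2$-primary part of the underlying division algebra has a maximal subfield that is a tower of quadratic extensions. This includes the case where it is a crossed product, all algebras with $n\le 4$, and all involutions of the first kind with $n\le 8$. We also obtain, for arbitrary $(A,\s)$, a reference form whose signatures are odd multiples of $n$ (of $n/2$ if $\s$ is symplectic). Section~\ref{sec:lower} gives examples with $s(A,\s)=N$, for each $n$ and each type. Thus the second bound is optimal, and the first is optimal up to the logarithmic factor. We do not settle whether $s(A,\s)\le N$ holds for all algebras.

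The proofs use two tools. The first is a trace formula, established in Section~\ref{sec:trace}, which reduces the problem to one about the signs of polynomial functions at the roots of a polynomial of degree $n$. The second, in Section~\ref{sec:roots}, is that $O(\log^2 n)$ universal sign conditions suffice to distinguish these roots. For comparison, the Thom encoding of real roots \cite{CR} uses $n-1$ signs. Passing from separating functions to their products is an idea from sign determination \cite{BKR}, and a theorem of Haviv and Regev \cite{HR} allows us to keep only few of the products. Isolating one term of a trace formula with a Pfister form, as we do in Section~\ref{sec:tower}, is the method of \cite[Theorem~6.1]{AU1}.

\section{Preliminaries}

\subsection{Algebras with Involution and Signatures}
We follow \cite[Chapter~I]{BOI} for involutions and \cite[\S\S2--3]{AU1} for signatures.

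Let $F$ be a formally real field with space of orderings $X_F$, and let $F_P$ denote a real closure of $F$ at $P\in X_F$. Throughout, $A$ is a finite-dimensional simple $F$-algebra with centre $K$, and $\s$ is an involution on $A$ whose fixed field in $K$ is $F$. We write $n=2^k$ for the $2$-part of the Schur index of $A$ and define $N$ by \eqref{eq:N}. We put $\lambda:=2$ if $\s$ is symplectic and $\lambda:=1$ otherwise.

Let $\Xt:=X_F\sm\Nil[A,\s]$ be the set of non-nil orderings. Thus $P\in\Xt$ if and only if $A\ox_F F_P$ is a matrix algebra over $D_P$, where $D_P$ is $F_P$, $(-1,-1)_{F_P}$ or $F_P(\sqrt{-1})$ according as $\s$ is orthogonal, symplectic or unitary. For $P\in\Xt$, scalar extension and Morita equivalence turn a nonsingular hermitian form $h$ over $(A,\s)$ into a hermitian form over $D_P$ with its standard involution. The absolute value of its Sylvester signature does not depend on the choices made \cite[\S3.2]{AU1}, and we denote it by $|\sign_P h|$.

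\begin{definition}
We denote by $s(A,\s)$ the least cardinality of a set of invertible elements of $\Sym(A,\s)$ that contains, for every $P\in\Xt$, an element $b$ with $|\sign_P\qf{b}_\s|\neq0$.
\end{definition}

If $\Xt=\varnothing$, then $s(A,\s)=0$ and our upper bounds are trivial. We therefore assume from now on that $\Xt\neq\varnothing$.

\subsection{Matrix Models}
The three types of involution can be treated together by working with complex matrices. Let $P\in\Xt$, $R:=F_P$, $C:=R(i)$ with $i^2=-1$, and $d:=\deg A$. We write $*$ for conjugate transposition.

A \emph{model} of $(A,\s)$ at $P$ consists of an $F$-algebra homomorphism $\rho:A\to M_d(C)$ that maps $K$ to scalar matrices, and an invertible hermitian matrix $\Phi$ such that $\Phi\rho(\s(x))=\rho(x)^*\Phi$ for all $x\in A$. Note that $\rho$ induces an isomorphism $A\ox_K C\simeq M_d(C)$. Putting $B(x):=\Phi\rho(x)$ we have
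\begin{equation}\label{eq:B}
B(\s(x))=B(x)^*,\qquad B(\s(y)xz)=\rho(y)^*B(x)\rho(z).
\end{equation}
If $h$ is a possibly singular hermitian form on a free $A$-module, with Gram matrix $(g_{\alpha\beta})$, let $S(h)$ be the signature of the hermitian block matrix $(B(g_{\alpha\beta}))$. It is additive, and it is invariant under isometry by \eqref{eq:B}.

\begin{lemma}\label{lem:model}
There is a model at every $P\in\Xt$, and every model has the following properties.
\begin{enumerate}[$(i)$]
\item $|S(h)|=\lambda\,|\sign_P h|$ for every nonsingular form $h$ on a free $A$-module.
\item The $R$-span of $B(\Sym(A,\s))$ contains a definite matrix.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(A\ox_F R,\s\ox\id)\simeq(M_{d/\lambda}(D_P),\ad_\varphi)$ for some hermitian form $\varphi$ over $D_P$. The standard embedding $M_{d/\lambda}(D_P)\to M_d(C)$ respects conjugate transposition and multiplies signatures by $\lambda$. Let $\rho$ be the resulting map on $A$ and let $\Phi$ be the image of the inverse of the Gram matrix of $\varphi$. This is a model. For it, $(i)$ is the computation of the signature by scaling and collapsing \cite[\S2.4]{AU1}, and the span in $(ii)$ contains the identity matrix.

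By the Skolem--Noether theorem, and since $\rho$ determines $\Phi$ up to a scalar, every model is obtained from this one by the following operations: complex conjugation, replacing $(\rho,\Phi)$ by $(g^{-1}\rho g,g^*\Phi g)$ with $g$ invertible, and multiplying $\Phi$ by an element of $R^\x$. Each of them preserves $(i)$ and $(ii)$.
\end{proof}

\subsection{Reduction to Degree $n$}\label{sec:reduction}
Write $A\simeq D\ox_K D'\ox_F M_r(F)$, where $D$ and $D'$ are central division algebras over $K$, of degree $n$ and of odd degree, respectively.

If $\s$ is unitary, then $D$ and $D'$ have trivial corestriction to $F$, since their Brauer classes are multiples of that of $A$. So they carry $F$-linear unitary involutions $\vt$ and $\vt'$ \cite[3.1]{BOI}. If $\s$ is of the first kind, then $D'=F$ and we put $\vt':=\id$. In this case $D$ carries an involution $\vt$ of the same type as $\s$ by \cite[2.8, 3.1]{BOI}; the case where $D=F$ and $\s$ is symplectic is excluded because $\Xt\ne\varnothing$. In all cases $\Nil[D,\vt]=\Nil[A,\s]$. We keep the notation $(D,\vt)$ for the rest of the paper.

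\begin{lemma}\label{lem:reduction}
We have $s(A,\s)\le s(D,\vt)$. Moreover, for every nonsingular hermitian form $h$ over $(D,\vt)$ there is one over $(A,\s)$ whose signature at each $P\in\Xt$ is an odd multiple of $|\sign_P h|$.
\end{lemma}

\begin{proof}
Let $P\in\Xt$. Choose models of $(D,\vt)$ and $(D',\vt')$ that agree on $K$. Their Kronecker product is a model of $(D\ox_K D',\vt\ox\vt')$, in which $S(h\ox\qf{1}_{\vt'})=S(h)S(\qf{1}_{\vt'})$. The last factor is the signature of an invertible hermitian matrix of odd size, so it is odd. The second statement follows, because Morita equivalence preserves absolute values of signatures \cite[Theorem~4.2]{AU2}.

Let $\s_0:=\vt\ox\vt'\ox t$, where $t$ is transposition. In the same way, if $\qf{b}_\vt$ has nonzero signature at $P$, then so has $\qf{b\ox1\ox1}_{\s_0}$. Since $\s=\Int(v)\circ\s_0$ for some invertible $v\in\Sym(A,\s_0)$, scaling by $v$ shows that the same holds for $\qf{v(b\ox1\ox1)}_\s$. This proves the first statement.
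\end{proof}

\section{A Trace Formula for Maximal Subfields}\label{sec:trace}

Fix a maximal subfield $L$ of $D$, so that $[L:K]=n$.

\subsection{The Algebra of Two-Sided Multiplications}\label{sec:E}
For $l',l\in L$, let $[l',l]\in\End_K(D)$ be the map $x\mapsto\vt(l')xl$, and let $E$ be the $K$-span of these maps. Since $\End_K(D)\simeq D\ox_K D^{\mathrm{op}}$, we have $E\simeq\vt(L)\ox_K L$. Thus $E$ is a product of fields, of dimension $n^2$ over $K$. The $E$-module $D$ is faithful and has the same dimension, so it is free of rank one.

The map $\tau(e):=\vt\circ e\circ\vt$ is an $F$-algebra automorphism of $E$ with $\tau[l',l]=[l,l']$. Its fixed algebra $\Lambda$ is again a product of fields, and $\Sym(D,\vt)$ is a $\Lambda$-module.

\begin{lemma}\label{lem:generic}
Every $F$-subspace $V$ of a free $E$-module of rank one contains an element $v$ with $V\subseteq Ev$. In particular, there is $a\in\Sym(D,\vt)$ with $\Sym(D,\vt)=\Lambda a$, and there is $\xi\in E$ with $\{e\in E\mid\tau(e)=-e\}=\Lambda\xi$.
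\end{lemma}

\begin{proof}
Identify the module with $E$. Since $F$ is infinite, some $v\in V$ has a nonzero component in every factor of $E$ in which $V$ has a nonzero image. Then $V\subseteq Ev$. Let $a$ be such an element for $V=\Sym(D,\vt)$. If $b=ea$ is symmetric, then $b=\vt(b)=\tau(e)a$, so $b=\frac12(e+\tau(e))a\in\Lambda a$. The argument for $\xi$ is the same.
\end{proof}

We fix $a$ and $\xi$. In the unitary case we take for $\xi$ a nonzero element of $K$ with $\vt(\xi)=-\xi$.

Let $P\in\Xt$. Since $L\ox_K C\simeq C^n$, we can and always will choose the model of $(D,\vt)$ at $P$ such that
\[\rho(l)=\diag(\chi_1(l),\ldots,\chi_n(l))\qquad(l\in L),\]
where $\chi_1,\ldots,\chi_n$ are the embeddings $L\to C$ that extend a given $F$-embedding of $K$. By \eqref{eq:B}, and since $B(D)$ spans $M_n(C)$, there are $F$-algebra homomorphisms $E\to C$, $e\mapsto e_{pq}$, such that
\begin{equation}\label{eq:entries}
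B(ex)_{pq}=e_{pq}B(x)_{pq},\qquad [l',l]_{pq}=\ovl{\chi_p(l')}\,\chi_q(l)\qquad(1\le p,q\le n).
\end{equation}
Put $\psi_p(e):=e_{pp}$. Then $\psi_p(\tau(e))=\ovl{\psi_p(e)}$, and so $\psi_p(\Lambda)\subseteq R$. If $\vt$ is of the first kind, then complex conjugation permutes the $\chi_p$, and
\begin{equation}\label{eq:conj}
\chi_q=\ovl{\chi_p}\quad\text{implies}\quad \psi_q=\ovl{\psi_p},\ \text{ and so }\ \psi_q|_\Lambda=\psi_p|_\Lambda.
\end{equation}

\subsection{The Trace Formula}
Fix a $K$-basis $l_1,\ldots,l_n$ of $L$. For $u\in\Lambda$, put $b:=ua$ and consider the hermitian form on $D^n$ with Gram matrix
\begin{equation}\label{eq:gram}
g_{\alpha\beta}:=\vt(l_\beta)\,b\,l_\alpha\qquad(1\le\alpha,\beta\le n).
\end{equation}
(Note the order of the indices.) Since $D$ is a division algebra, this form is the orthogonal sum of a zero form and a nonsingular diagonal form of dimension at most $n$. We denote the latter by $h_u$. Its definition does not involve any ordering.

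\begin{theorem}\label{thm:trace}
Let $P\in\Xt$ and let $\ve_p:=\sgn B(a)_{pp}$.
\begin{enumerate}[$(i)$]
\item We have $\ve_p\in\{-1,1\}$, and $\ve_p=\ve_q$ whenever $\psi_p|_\Lambda=\psi_q|_\Lambda$.
\item For every $u\in\Lambda$,
\[ S(h_u)=\sum_{p=1}^n\ve_p\sgn\psi_p(u). \]
\item For every $u\in\Lambda$, $n\dim h_u$ is the number of pairs $(p,q)$ with $u_{pq}B(a)_{pq}\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)$ By Lemmas~\ref{lem:model} and \ref{lem:generic} there are $r_j\in R$ and $u_j\in\Lambda$ such that $\sum_j r_jB(u_ja)$ is definite. Its diagonal entries $B(a)_{pp}\sum_j r_j\psi_p(u_j)$ are therefore nonzero and all of the same sign.

$(ii)$ and $(iii)$ By \eqref{eq:entries} and \eqref{eq:gram}, the block matrix $(B(g_{\alpha\beta}))$ defines the hermitian form
\[ \sum_{\alpha,\beta,p,q}\ovl{x_{\alpha p}}\;\ovl{\chi_p(l_\beta)}\,B(b)_{pq}\,\chi_q(l_\alpha)\,x_{\beta q}
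=\sum_{p,q}B(b)_{pq}\,\ovl{y_{qp}}\,y_{pq},\]
where $y_{pq}:=\sum_\beta\ovl{\chi_p(l_\beta)}\,x_{\beta q}$. This change of variables is invertible because the matrix $(\chi_p(l_\beta))$ is. For $p<q$, the two terms in $y_{pq}$ and $y_{qp}$ form a hyperbolic plane if $B(b)_{pq}\neq0$, and vanish otherwise. So the signature is $\sum_p\sgn B(b)_{pp}$. The rank, which equals $n\dim h_u$, is the number of nonzero entries of $B(b)$. Finally, $B(b)_{pq}=u_{pq}B(a)_{pq}$.
\end{proof}

\section{Separating the Roots of a Polynomial by Signs}\label{sec:roots}

This section does not involve algebras. Let $n=2^k\ge2$, let $U\subseteq\CC^n$ be the set of tuples $z=(z_1,\ldots,z_n)$ with distinct entries, and let $G$ be the group of permutations of $z_2,\ldots,z_n$. We write $z^{(p)}$ for the tuple obtained from $z$ by interchanging $z_1$ and $z_p$. Let $\mathscr{R}$ be the ring of $\QQ(i)$-linear combinations of the functions $\ovl{g'}g$, where $g,g'\in\QQ[z_1,\ldots,z_n]^G$. Let $\mathscr{K}$ be the ring of functions on $U$ of the form $f/f'$, where $f,f'\in\mathscr{R}$ and $f'>0$ on $U$.

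We look for a short list of elements of $\mathscr{R}$ whose signs distinguish $z^{(1)},\ldots,z^{(n)}$, for every $z\in U$. We will describe suitable continuous functions and approximate them by elements of $\mathscr{K}$. The approximation has to be uniform as points of $z$ collide, so we begin by compactifying $U$.

\subsection{A Compactification}\label{sec:compact}
By a \emph{difference} we mean one of the functions $z_p-z_q$ with $p\ne q$. Let $Y$ be the closure of the image of
\[ U\longrightarrow\prod_{(d,d')}\mathbb{P}^1(\CC),\qquad z\longmapsto\bigl([d(z):d'(z)]\bigr)_{(d,d')},\]
where $(d,d')$ runs through all ordered pairs of differences. It is a compact metrizable space on which $G$ acts. We identify continuous functions on $Y$ with their pullbacks to $U$.

The Segre embedding provides homogeneous coordinates $m_\alpha$ on $Y$. Each $m_\alpha$ is a product that contains, for every pair $(d,d')$, either its first or its second member. The group $G$ permutes these coordinates. Let $g_\gamma$ be the coefficients of the Chow form
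\[ \prod_{\pi\in G}\Bigl(\sum_\alpha (m_\alpha\circ\pi)\,T_\alpha\Bigr),\]
viewed as a polynomial in indeterminates $T_\alpha$. The $g_\gamma$ are $G$-invariant forms of degree $|G|$ in the $m_\alpha$, with integer coefficients and without common zero. By unique factorization, the projective point $[g_\gamma(x)]_\gamma$ determines the orbit of $x\in Y$.

Put $\Gamma:=\sum_\gamma|g_\gamma|^2$, and let $\mathscr{B}\subseteq\mathscr{K}$ be the $\QQ(i)$-algebra generated by the functions $\ovl{g_{\gamma'}}g_\gamma/\Gamma$. These functions are continuous on $Y$ and separate the orbits, and $\mathscr{B}$ is closed under complex conjugation. By the Stone--Weierstrass theorem, $\mathscr{B}$ is uniformly dense in the algebra $C(Y)^G$ of $G$-invariant continuous complex functions on $Y$.

\subsection{Approximation at a Given Scale}
Fix $1\le r\le n-1$. Put $d_q:=z_1-z_q$ for $2\le q\le n$, and let $\delta$ be the $r$-th smallest of $|d_2|,\ldots,|d_n|$. For every difference $d$, the quotient $\delta/|d|$ is the $r$-th smallest of the $|d_q/d|$. Hence $|d|/\delta$ is a continuous function $Y\to[0,\infty]$. At every point of $U$, and hence of $Y$, at least one of the $n-1$ quotients $|d_q|/\delta$ equals $1$, at least $r$ of them are $\le1$, and at least $n-r$ of them are $\ge1$.

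We call a function $y:U\to\CC$ \emph{$\delta$-tame} if for every $x\in Y$ there is an index $q$ such that $|d_q|/\delta$ is finite at $x$ and $y/d_q$ is a continuous complex function on a neighbourhood of $x$ in $Y$. The same then holds for every $q$ such that $|d_q|/\delta=1$ at $x$. It follows that the $\delta$-tame functions form a $G$-stable $C(Y)$-module, and that $\|y\|:=|y|/\delta$ is a continuous real function on $Y$ whenever $y$ is $\delta$-tame.

\begin{lemma}\label{lem:approx}
Let $w$ be $\delta$-tame and $G$-invariant, and let $\eta>0$. There is a $\delta$-tame $y\in\mathscr{K}$ such that $\|y-w\|<\eta$ on $Y$.
\end{lemma}

\begin{proof}
Fix $x\in Y$. Choose $p$ such that $|d_p|/\delta=1$ at $x$, and let $Q$ be the set of indices $q$ such that $|d_q|/\delta\ge1$ at $x$. For $q\in Q$, the quotient $d_p/d_q$ is finite at $x$. So there is a Segre coordinate $m$, nonzero at $x$, which takes the second member from each pair $(d_p,d_q)$ with $q\in Q$. For each $q\in Q$ we then have $m\,d_p=m^{(q)}d_q$, where $m^{(q)}$ is also a Segre coordinate. Choose $\gamma$ with $g_\gamma(x)\neq0$. For a complex form $g$ of degree $|G|-1$ in the Segre coordinates, consider
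\[ v:=\ovl{g_\gamma}\,g\,m\,d_p/\Gamma,\qquad y_x:=\sum_{\pi\in G}v\circ\pi.\]
For $q\in Q$, the function $v/d_q=\ovl{g_\gamma}\,g\,m^{(q)}/\Gamma$ is continuous on $Y$. Since $|Q|\ge n-r$, at every point of $Y$ some $q\in Q$ satisfies $|d_q|/\delta\le1$. Hence $v$ is $\delta$-tame and $\|v\|$ vanishes wherever $g$ does. Expanding $g$ in monomials shows that $y_x$ is a complex linear combination of $\delta$-tame elements of $\mathscr{K}$.

Now let $g$ be a product of linear forms that vanishes on $Gx\sm\{x\}$ but not at $x$. Then $v/d_p$ is nonzero at $x$. After multiplying $g$ by a constant we have $\bigl\|v-w/|G_x|\bigr\|(x)=0$, where $G_x$ is the stabilizer of $x$. Since $w$ and $\delta$ are $G$-invariant,
\[\|y_x-w\|(x)\le\sum_{\pi\in G_x}\bigl\|v-w/|G_x|\bigr\|(\pi x)+\sum_{\pi\notin G_x}\|v\|(\pi x)=0.\]

The $G$-stable open sets $\{\|y_x-w\|<\eta\}$ therefore cover $Y$. Choose a finite subcover and a $G$-invariant partition of unity $(\beta_x)$ subordinate to it. Then $\|\sum_x\beta_xy_x-w\|<\eta$ on $Y$. The function $\sum_x\beta_xy_x$ is a finite combination of $\delta$-tame elements of $\mathscr{K}$ with coefficients in $C(Y)^G$. Since $Y$ is compact, the inequality persists when these coefficients are replaced by sufficiently close elements of $\mathscr{B}$.
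\end{proof}

\subsection{The Separation Theorem}
For $0\le j<k$, let $\delta_j$ be the function $\delta$ that corresponds to $r=2^j$. Thus $\delta_j(z^{(p)})$ is the distance from $z_p$ to its $2^j$-th nearest neighbour. Every distance within $z$ is comparable to one of these.

\begin{lemma}\label{lem:scale}
Let $z\in U$, $p\ne q$, $\Delta:=|z_p-z_q|$ and $M_j:=\max\{\delta_j(z^{(p)}),\delta_j(z^{(q)})\}$. Then $\Delta/2\le M_j\le3\Delta/2$ for some $j$ with $0\le j<k$.
\end{lemma}

\begin{proof}
Clearly $M_0\le\Delta$. Suppose that $M_j<\Delta/2$. The closed discs of radius $M_j$ around $z_p$ and $z_q$ are disjoint, and each contains at least $2^j+1$ of the points. Hence $2^{j+1}+2\le n$, so that $j+1<k$, and $M_{j+1}\le3\Delta/2$. So there is a least $j$ with $M_j\ge\Delta/2$, and it has the required property.
\end{proof}

\begin{theorem}\label{thm:roots}
There are $f_1,\ldots,f_m\in\mathscr{R}$, where $m=6k(k+8)$, such that for every $z\in U$ the $n$ vectors
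\[\bigl(\sgn\re f_1(z^{(p)}),\ldots,\sgn\re f_m(z^{(p)})\bigr)\in\{-1,0,1\}^m\qquad(p=1,\ldots,n)\]
are distinct. The same $f_1,\ldots,f_m$ have this property for tuples of distinct elements of $R(i)$, for every real closed field $R$.
\end{theorem}

\begin{proof}
The second statement follows from the first by Tarski's transfer principle, since $\re f_1,\ldots,\re f_m$ are polynomials over $\QQ$ in the real and imaginary parts of $z_1,\ldots,z_n$. We prove the first statement in three steps. Put $\eta:=1/(108n)$.

\emph{Step 1: three functions for each $j$.} For $t>0$, join two points of $z$ by an edge if their distance is at most $t$, and let $c_t(z)$ be the mean of the points in the connected component of $z_1$. Then $|z_1-c_t(z)|\le(n-1)t$. For $0\le j<k$, define
\[ w_j(z):=\int_2^3\bigl(z_1-c_{\nu\delta_j(z)}(z)\bigr)\,d\nu .\]
This function is $G$-invariant, and we check that it is $\delta_j$-tame. We have $w_j=\sum_{q\ge2}\omega_qd_q$ with $\omega_q=\int_2^3\omega_{q,\nu}\,d\nu$. Here $\omega_{q,\nu}$ is the inverse of the size of the component of $z_1$ for $t=\nu\delta_j$ if $z_q$ lies in that component, and is $0$ otherwise. The edges are given by the conditions $|d|/\delta_j\le\nu$, which make sense on all of $Y$. Given $x\in Y$, the graph is constant near $x$ for all but finitely many $\nu$. So $\omega_q$ is continuous on $Y$ by dominated convergence. Moreover, $\omega_q(z)=0$ if $|d_q(z)|>3n\delta_j(z)$. Hence each $\omega_qd_q$ is $\delta_j$-tame.

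By Lemma~\ref{lem:approx} there is a $\delta_j$-tame $y_j\in\mathscr{K}$ with
\begin{equation}\label{eq:yj}
|y_j-w_j|\le\delta_j/8,\quad\text{and therefore}\quad|y_j|\le3n\delta_j .
\end{equation}
Let $\phi:[0,\infty]\to[0,1]$ be continuous and nonincreasing, equal to $1$ on $[0,1-\eta]$ and to $0$ on $[1,\infty]$, and put
\[\kappa_j(z):=\frac1n\sum_{\ell=1}^n\phi\bigl(\delta_j(z^{(\ell)})/\delta_j(z)\bigr).\]
Each argument of $\phi$ is the $2^j$-th smallest of certain quotients $|d|/\delta_j$, so it is continuous on $Y$. Thus $\kappa_j$ and $|y_j|/(3n\delta_j)$ belong to $C(Y)^G$ and take their values in $[0,1]$. By Section~\ref{sec:compact} there are nowhere vanishing $y_j',y_j''\in\mathscr{B}$ that form an angle of at most $1/(200n)$ with $\exp(i\kappa_j)$ and with $\exp\bigl(i|y_j|/(3n\delta_j)\bigr)$, respectively, at every point.

\emph{Step 2: for $z\in U$ and $p\neq q$, one of the $3k$ functions $y_j,y_j',y_j''$ takes nonzero values at $z^{(p)}$ and $z^{(q)}$ that form an angle of at least $1/(50n)$.}
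Let $j$ and $\Delta$ be as in Lemma~\ref{lem:scale}, and put $\delta:=\delta_j(z^{(p)})$ and $\delta':=\delta_j(z^{(q)})$. We may assume that $\delta'\le\delta$, so that $\frac23\delta\le\Delta\le2\delta$.

Assume first that $\delta'\le(1-\eta)\delta$. Then
\[\kappa_j(z^{(p)})-\kappa_j(z^{(q)})=\frac1n\sum_{\ell=1}^n\Bigl(\phi\bigl(\delta_j(z^{(\ell)})/\delta\bigr)-\phi\bigl(\delta_j(z^{(\ell)})/\delta'\bigr)\Bigr)\ge\frac1n,\]
because all terms are nonnegative and the term with $\ell=q$ equals $1$. So $y_j'$ has the required property.

Assume now that $\delta'>(1-\eta)\delta$. Let $b(t):=z_q-c_t(z^{(q)})$, so that $|b(t)|\le3n\delta$ for $t\le3\delta$. For $t\ge2\delta$, the points $z_p$ and $z_q$ lie in the same component. Therefore
\[ w_j(z^{(p)})-w_j(z^{(q)})=z_p-z_q+\frac1\delta\int_{2\delta}^{3\delta}b(t)\,dt-\frac1{\delta'}\int_{2\delta'}^{3\delta'}b(t)\,dt.\]
The minimum of the two uniform probability densities that occur here has integral $(3\delta'-2\delta)/\delta\ge1-3\eta$, so their $L^1$-distance is at most $6\eta$. Hence
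\[|w_j(z^{(p)})-w_j(z^{(q)})|\ge\tfrac23\delta-18n\eta\delta=\tfrac12\delta,\]
and $|y_j(z^{(p)})-y_j(z^{(q)})|\ge\delta/4$ by \eqref{eq:yj}. Put $v:=y_j(z^{(p)})/\delta$ and $v':=y_j(z^{(q)})/\delta'$. Then $|v|,|v'|\le3n$ and $|v-v'|\ge\frac14-3n\eta>\frac15$.

If $\bigl||v|-|v'|\bigr|\ge\frac1{10}$, the two values of $y_j''$ form an angle of at least $\frac1{30n}-\frac1{100n}\ge\frac1{50n}$. Otherwise $v$ and $v'$ are both nonzero, and the angle $\alpha$ between them satisfies
\[\tfrac15<|v-v'|\le\bigl||v|-|v'|\bigr|+3n\alpha<\tfrac1{10}+3n\alpha.\]
Then $\alpha>1/(30n)$, and $y_j$ has the required property.

\emph{Step 3: from angles to signs.} Suppose that two nonzero complex numbers form an angle $\alpha\in[1/(50n),\pi]$. The least $\ell\ge0$ with $2^\ell\alpha\ge\pi/2$ satisfies $\ell\le k+7$ and $2^\ell\alpha\le\pi$. The $2^\ell$-th powers of the two numbers then form an angle of at least $\pi/2$, so they differ in the sign of the real part or in the sign of the imaginary part. Write each of the $3k$ functions of Step~1 as $f/f'$ with $f,f'\in\mathscr{R}$ and $f'>0$. The $6k(k+8)$ functions $f^{2^\ell}$ and $if^{2^\ell}$, $0\le\ell\le k+7$, are as required.
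\end{proof}

\section{The Upper Bound for Arbitrary Algebras}\label{sec:general}

We return to the notation of Section~\ref{sec:trace} and first transport Theorem~\ref{thm:roots} to $\Lambda$.

\begin{proposition}\label{prop:units}
Assume that $k\ge1$ and let $M:=36k(k+8)+2$. There are $u_1,\ldots,u_M\in\Lambda^\x$ with the following property at every $P\in\Xt$: if $\psi_p(u_j)$ and $\psi_q(u_j)$ have the same sign for all $j$, then $\psi_p|_\Lambda=\psi_q|_\Lambda$.
\end{proposition}

\begin{proof}
Write $L=K(\theta)$. Given $P\in\Xt$, let $z:=(\chi_1(\theta),\ldots,\chi_n(\theta))$, a tuple of distinct elements of $C$. Every $g\in\QQ[z_1,\ldots,z_n]^G$ is a polynomial over $\QQ$ in $z_1$ and the elementary symmetric functions of $z_1,\ldots,z_n$. So there is $l_g\in L$, independent of $P$ and $p$, with $g(z^{(p)})=\chi_p(l_g)$. By \eqref{eq:entries}, for every $f\in\mathscr{R}$ there are thus $e,e'\in E$, independent of $P$ and $p$, with $f(z^{(p)})=\psi_p(e)+i\psi_p(e')$. Put $u:=\frac12(e+\tau(e))$ and write $\frac12(e'-\tau(e'))=v\xi$ with $v\in\Lambda$. Then
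\[\re f(z^{(p)})=\psi_p(u)+t_p\psi_p(v),\qquad\text{where } t_p:=i\psi_p(\xi)\in R.\]
Since $\psi_p(u^2+\xi^2v^2)=\psi_p(u)^2-t_p^2\psi_p(v)^2$, the sign of $\re f(z^{(p)})$ is determined by the sign of $t_p$ and the signs of $\psi_p$ at $u$, $v$ and $u^2+\xi^2v^2$.

List these three elements of $\Lambda$ for each of the functions in Theorem~\ref{thm:roots}, and add $\xi^2$. This list has $M/2$ entries. Suppose that $\psi_p$ and $\psi_q$ have the same signs on it. If $\vt$ is unitary, then $t_p=t_q$ because $\xi\in K$. If $\vt$ is of the first kind, then $t_p$ and $t_q$ are both zero or both nonzero, because $\xi^2$ is in the list. By \eqref{eq:conj}, replacing $\chi_q$ by $\ovl{\chi_q}$ changes $t_q$ into $-t_q$ and leaves $\psi_q|_\Lambda$ unchanged. So in all cases we may assume that $t_p$ and $t_q$ have the same sign. Then $p=q$ by Theorem~\ref{thm:roots}.

It remains to make the entries invertible. Replace each entry $u$ by the two units $u+e_u$ and $u-e_u$, where $e_u$ is the idempotent that generates the annihilator of $u$ in $\Lambda$. The signs of $\psi_p$ at these two units determine the sign of $\psi_p(u)$.
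\end{proof}

We use the following result of Haviv and Regev \cite[Theorem~1.1]{HR}, which improves earlier bounds of Cand\`es--Tao and Rudelson--Vershynin. Consider a unitary matrix of size $\nu$ whose entries have absolute value $O(1/\sqrt\nu)$, and fix $0<\epsilon<1$. For some $q=O(n\log^2n\log\nu)$, choose $q$ of its rows uniformly and independently, and multiply them by $\sqrt{\nu/q}$. Then, with high probability, the resulting matrix preserves, up to a factor $1\pm\epsilon$, the squared Euclidean norm of all vectors with at most $n$ nonzero entries. In particular, no nonzero such vector lies in its kernel. For the normalized character table of the group $\{-1,1\}^M$ this gives:

\begin{lemma}[Haviv--Regev]\label{lem:HR}
There is an absolute constant $c_0$ such that for all $M\ge1$ and $n\ge2$ there is a family $\mathscr{I}$ of at most $c_0Mn(\log n)^2$ subsets of $\{1,\ldots,M\}$ with the following property. If $f:\{-1,1\}^M\to\RR$ is nonzero and its support has at most $n$ elements, then $\sum_x f(x)\prod_{j\in I}x_j\neq0$ for some $I\in\mathscr{I}$.
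\end{lemma}

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that for every formally real field $F$ and every $F$-algebra with involution $(A,\s)$,
\[ s(A,\s)\le c\,n^2(\log 2n)^4,\]
where $n$ is the largest power of $2$ that divides the Schur index of $A$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:reduction} it suffices to bound $s(D,\vt)$. If $n=1$, the form $\qf{1}_\vt$ suffices. Otherwise, let $u_1,\ldots,u_M$ be as in Proposition~\ref{prop:units}, let $\mathscr{I}$ be as in Lemma~\ref{lem:HR}, and put $u_I:=\prod_{j\in I}u_j$.

Let $P\in\Xt$. For $x\in\{-1,1\}^M$, let $f(x)$ be the sum of the $\ve_p$ over all $p$ such that $(\sgn\psi_p(u_j))_j=x$. By Proposition~\ref{prop:units} and Theorem~\ref{thm:trace}$(i)$, all terms of such a sum are equal. So $f$ is nonzero, and its support has at most $n$ elements. By Theorem~\ref{thm:trace}$(ii)$,
\[ S(h_{u_I})=\sum_x f(x)\prod_{j\in I}x_j,\]
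which is nonzero for some $I\in\mathscr{I}$. One of the diagonal entries $b$ of this $h_{u_I}$ then satisfies $|\sign_P\qf{b}_\vt|\ne0$.

The forms $h_{u_I}$, $I\in\mathscr{I}$, do not depend on $P$, and each has dimension at most $n$. Hence
\[s(D,\vt)\le n|\mathscr{I}|\le c_0\bigl(36k(k+8)+2\bigr)n^2(\log n)^2,\]
and the theorem follows since $n=2^k$.
\end{proof}

\section{The Upper Bound for Towers of Quadratic Extensions}\label{sec:tower}

We say that $D$ \emph{has a quadratic tower} if it contains fields $K=L_0\subset L_1\subset\cdots\subset L_k$ with $[L_j:L_{j-1}]=2$ for all $j$. In this case $k$ explicit elements of $\Lambda$ can take the place of those in Proposition~\ref{prop:units}.

\begin{theorem}\label{thm:tower}
Assume that $D$ has a quadratic tower. Then there is a diagonal hermitian form $h$ over $(D,\vt)$ such that
\[\dim h\le N\quad\text{and}\quad|\sign_P h|=n/\lambda\ \text{ for every }P\in\Xt.\]
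In particular, $s(A,\s)\le N$.
\end{theorem}

\begin{proof}
We use Section~\ref{sec:trace} with $L=L_k$. Let $V_j$ be the kernel of the trace $L_j\to L_{j-1}$, a vector space of dimension one over $L_{j-1}$. The $F$-linear map
\[ u:V_j\longrightarrow\Lambda,\qquad u(w):=[w,1]+[1,w]\]
is injective. Indeed, if $\vt(w)x+xw=0$ for all $x\in D$, then $\vt(w)=-w$ and $w\in K\cap V_j=\{0\}$. By Lemma~\ref{lem:generic} there is $w_j\in V_j$, necessarily nonzero, such that $u(V_j)\subseteq E\,u(w_j)$. For $I\subseteq\{1,\ldots,k\}$, put $u_I:=\prod_{j\in I}u(w_j)$, and let $h$ be the orthogonal sum of the $n$ forms $h_{u_I}$.

\emph{The signature of $h$.} Let $P\in\Xt$. By \eqref{eq:entries},
\begin{equation}\label{eq:uw}
u(w)_{pq}=\ovl{\chi_p(w)}+\chi_q(w).
\end{equation}
So Theorem~\ref{thm:trace}$(ii)$ gives
\[ S(h)=\sum_{p=1}^n\ve_p\,\mu(\chi_p),\qquad\text{where }\mu(\chi):=\prod_{j=1}^k\bigl(1+\sgn\re\chi(w_j)\bigr).\]
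If $\re\chi(w_j)=0$, then $\chi(V_j)\subseteq iR$ by the choice of $w_j$. Since $V_j=L_{j-1}w_j$, this implies
\begin{equation}\label{eq:real}
\chi(L_{j-1})\subseteq R\quad\text{and}\quad\chi(L_j)\not\subseteq R.
\end{equation}
For a given $\chi$, this happens for at most one $j$, and only if $K=F$.

We construct the embeddings $\chi$ with $\mu(\chi)\ne0$ by going up the tower. An embedding of $L_{j-1}$ has two extensions to $L_j$, with opposite values at $w_j$. If these values are not purely imaginary, we must take the one with positive real part. If this is the case at every step, we obtain a single $\chi$, with $\mu(\chi)=n$. Otherwise there is a first step at which both extensions are allowed. By \eqref{eq:real}, each of them continues in exactly one way, and we obtain two non-real embeddings, both with $\mu=n/2$. They are complex conjugates of each other, since $K=F$ and $\mu(\ovl\chi)=\mu(\chi)$. By \eqref{eq:conj} and Theorem~\ref{thm:trace}$(i)$, they carry the same sign $\ve_p$. In both cases $|S(h)|=n$, that is, $|\sign_Ph|=n/\lambda$.

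\emph{The dimension of $h$.} Clearly $\dim h\le n^2$, which settles the unitary case. Let $\vt$ be of the first kind and fix $P\in\Xt$. By Theorem~\ref{thm:trace}$(iii)$, $n\dim h$ is the number of triples $(I,p,q)$ with $(u_I)_{pq}B(a)_{pq}\ne0$.

There are $n^2-n$ pairs $(p,q)$ with $\ovl{\chi_p}\ne\chi_q$. For such a pair, let $j$ be least such that $\ovl{\chi_p}$ and $\chi_q$ differ on $L_j$. Then $u(w_j)_{pq}=0$ by \eqref{eq:uw}, so the pair occurs in at most $n/2$ triples. Each of the other $n$ pairs occurs in at most $n$ triples. Thus
\[\dim h\le\frac{n(n-1)}2+n,\]
which settles the orthogonal case.

If $\vt$ is symplectic, we show that the $n$ pairs with $\ovl{\chi_p}=\chi_q$ do not occur. Identify $E$ with $L\ox_F L$ via $[l',l]\mapsto l'\ox l$, and let $e$ be the idempotent of the factor given by the multiplication map $L\ox_F L\to L$. Then $\tau(e)=e$, $[l,1]e=[1,l]e$ for all $l\in L$, and $e_{pq}=1$ whenever $\ovl{\chi_p}=\chi_q$. So $b:=ea$ is symmetric and $\vt(l)b=bl$ for all $l\in L$. If $b\ne0$, then $\Int(b^{-1})\circ\vt$ is a symplectic involution that fixes $L$ pointwise. This is impossible, since the symmetric elements of a symplectic involution have degree at most $n/2$ over $F$ \cite[2.9]{BOI}. Hence $ea=0$, and $B(a)_{pq}=0$ whenever $\ovl{\chi_p}=\chi_q$, by \eqref{eq:entries}. So $\dim h\le n(n-1)/2$.

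Finally, at every $P\in\Xt$ one of the diagonal entries of $h$ has nonzero signature. Hence $s(A,\s)\le s(D,\vt)\le N$ by Lemma~\ref{lem:reduction}.
\end{proof}

\begin{corollary}
We have $s(A,\s)\le N$ in each of the following cases:
\begin{enumerate}[$(i)$]
\item $D$ is a crossed product;
\item $n\le4$, or $n=8$ and $\s$ is of the first kind;
\item $F$ has no proper extension of odd degree.
\end{enumerate}
\end{corollary}

\begin{proof}
A subextension of a finite Galois extension whose group is a $2$-group is a tower of quadratic extensions. This gives $(i)$ and $(iii)$. In case $(ii)$, $D$ is a crossed product by theorems of Albert \cite[Chapter~XI]{Alb} and Rowen \cite{Row}.
\end{proof}

The next consequence holds without any hypothesis on $D$.

\begin{corollary}\label{cor:odd}
Over every $F$-algebra with involution $(A,\s)$ there is a hermitian form whose signature at each $P\in\Xt$ is an odd multiple of $n/\lambda$.
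\end{corollary}

\begin{proof}
Let $L$ be a maximal subfield of $D$, let $\Omega$ be a Galois closure of $L/F$, and let $F'$ be the fixed field of a Sylow $2$-subgroup of $\mathrm{Gal}(\Omega/F)$. Since $[F':F]$ is odd, $D\ox_FF'$ is a division algebra with centre $KF'$ and maximal subfield $LF'\subseteq\Omega$. So it has a quadratic tower. Let $h'$ be the form over $(D\ox_FF',\vt\ox\id)$ given by Theorem~\ref{thm:tower}. Every $P\in\Xt$ has an odd number of extensions to $F'$, all of them non-nil. By the hermitian Knebusch trace formula \cite[Theorem~5.1]{AU1}, the signature at $P$ of the transfer of $h'$ to $(D,\vt)$ is the sum, over these extensions $Q$, of terms $\pm|\sign_Qh'|=\pm n/\lambda$. It is therefore an odd multiple of $n/\lambda$, and we conclude by Lemma~\ref{lem:reduction}.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

Let $F:=\RR(\!(t_1)\!)\cdots(\!(t_{2k})\!)$, with its standard valuation $v:F^\x\to\ZZ^{2k}$. This field has $4^k$ orderings, one for each choice of signs for $t_1,\ldots,t_{2k}$, and they are all compatible with $v$ \cite[Chapter~VIII, \S4]{Lam}. Let $K$ be $F$ or $F(\sqrt{-1})$, and consider the totally ramified division algebra
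\[ D:=(t_1,t_2)_K\ox_K\cdots\ox_K(t_{2k-1},t_{2k})_K \]
of degree $n=2^k$, with standard generators $g_1,\ldots,g_{2k}$, where $g_j^2=t_j$. Let $\vt$ be an involution on $D$, with fixed field $F$ in $K$, such that $\vt(g_j)=\theta_jg_j$ for certain $\theta_j\in\{-1,1\}$. Tensor products of involutions on the factors provide such a $\vt$ of each type, where $k\ge1$ in the symplectic case. For $k=1$ and $\vt$ orthogonal, the Witt group of this algebra is computed in \cite{AU2}.

\begin{theorem}\label{thm:lower}
The algebra $(D,\vt)$ has exactly $N$ non-nil orderings. Every form of dimension one over $(D,\vt)$ has signature $0$ or $\pm n/\lambda$ at each of them, and has nonzero signature at no more than one of them. Consequently,
\[ s(D,\vt)=N.\]
\end{theorem}

\begin{proof}
In the unitary case all $4^k=n^2$ orderings are non-nil. If $K=F$, then $D\ox_FF_P$ is split if and only if the number of $j$ for which $t_{2j-1}$ and $t_{2j}$ are both negative is even. This holds for $\frac12\bigl((3+1)^k+(3-1)^k\bigr)=n(n+1)/2$ orderings and fails for the other $n(n-1)/2$. This proves the first statement.

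Identify $M_n(\ZZ)$ with $M_2(\ZZ)^{\ox k}$, and let $W_{2j-1}$ and $W_{2j}$ be the matrices
$\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$
placed in the $j$-th factor. For $I\subseteq\{1,\ldots,2k\}$, let $W_I$, $g_I$ and $t_I$ be the products of the $W_j$, $g_j$ and $t_j$ over $j\in I$, in increasing order. Each $W_I$ is an orthogonal matrix, is symmetric or skew-symmetric, and has trace zero unless $I=\varnothing$.

Let $P\in\Xt$. There is a unique set $I(P)$ such that
\[ W_{I(P)}W_j=\theta_j\sgn_P(t_j)\,W_jW_{I(P)}\qquad(j=1,\ldots,2k),\]
and $I(P)$ determines $P$. Choose an $F$-embedding $K\to C$, put $\rho(g_j):=\sqrt{t_j}\,W_j$, and let $\Phi$ be whichever of $W_{I(P)}$ and $iW_{I(P)}$ is hermitian. The displayed relations say that $(\rho,\Phi)$ is a model at $P$.

Let $b=\sum_Ic_Ig_I$, with $c_I\in K$, be symmetric and nonzero. Each term $c_Ig_I$ is symmetric, so $B(c_Ig_I)$ is a hermitian matrix and a scalar multiple of $W_{I(P)}W_I$. Its eigenvalues therefore lie in $\{-r_I,r_I\}$, where $r_I\ge0$ and $r_I^2=\pm c_I\vt(c_I)t_I$. If $c_I\ne0$, its signature is $\pm n$ for $I=I(P)$, and is $0$ otherwise, since its trace is then zero.

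The element $c_I\vt(c_I)$ is a sum of at most two squares of $F$. So $v(r_I^2)\equiv v(t_I)$ modulo $2\ZZ^{2k}$ when $c_I\ne0$. These values are thus distinct, and they do not depend on $P$. Let $I_0$ be the set for which the value is least. Since $P$ is compatible with $v$, we have $r_{I_0}>\sum_{I\ne I_0}r_I$. Hence $B(b)$ is positive definite on the positive eigenspace of $B(c_{I_0}g_{I_0})$ and negative definite on its negative eigenspace, so the two matrices have the same signature. Therefore $S(\qf{b}_\vt)=\pm n$ if $I(P)=I_0$, and $S(\qf{b}_\vt)=0$ otherwise. As $I_0$ does not depend on $P$, the second statement follows.

It follows that $s(D,\vt)\ge N$. The reverse inequality is Theorem~\ref{thm:tower}, since the maximal subfield $K(g_1,g_3,\ldots,g_{2k-1})$ is multiquadratic.
\end{proof}

\begin{remark}
In this example every form with nonzero signature at all non-nil orderings has dimension at least $N$, and all signatures are divisible by $n/\lambda$. So neither the dimension nor the signature in Theorem~\ref{thm:tower} can be lowered, and the power of $2$ in Corollary~\ref{cor:odd} is best possible.

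For a fixed type, let $s(n)$ be the supremum of $s(A,\s)$ over all formally real fields and all algebras with involution of that type whose index has $2$-part $n$. Theorems~\ref{thm:main} and \ref{thm:lower} give
\[ N\le s(n)\le c\,n^2(\log2n)^4,\]
so that $s(n)=n^{2+o(1)}$. We have $s(n)=N$ for $n\le4$, and also for $n=8$ in the orthogonal and symplectic cases. In the remaining cases we do not know whether $s(n)=N$.
\end{remark}

\end{document}
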